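# Parameterized algorithms for Quantum $k$-SAT without genericity or dimer coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum $k$-SAT asks whether a $k$-local Hamiltonian with $m$ terms on $n$ qubits is frustration-free. Aldi, de Beaudrap, Gharibian and Saeedi gave a parameterized algorithm that finds a product ground state when the constraints are generic and the hypergraph has a transfer filtration of type $n-m+1$. That algorithm and its later extensions require a dimer covering, which guarantees a solution in advance.

We remove these restrictions and prove three results. (1) For any transfer type $n-m+a$, any radius $r$ and arbitrary constraints, a deterministic algorithm decides whether a product solution exists, and computes one exactly, in time $k^{O(ar)}$ times a fixed polynomial. (2) The exponent $ar$ is optimal under the Exponential Time Hypothesis. With entangled solutions allowed, the problem is $\mathrm{QMA}_1$-hard even when all parameters of the filtration are constant. (3) Quantum SAT with entangled solutions allowed is fixed-parameter tractable in treedepth. For qudits of dimension at least $11$, this gives a dichotomy over all subgraph-closed classes of interaction graphs.

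## 1 Introduction

A local Hamiltonian is *frustration-free* if some state minimizes all of its terms at once. Deciding this is Bravyi's Quantum $k$-SAT problem ($k$-QSAT), which is in P for $k=2$ [B06] and $\mathrm{QMA}_1$-complete for $k\ge3$ [GN13]. A standard response to such hardness is to confine the exponential cost to a structural parameter.

Aldi, de Beaudrap, Gharibian and Saeedi [ABGS21] brought this approach to $k$-QSAT. They build an instance clause by clause from a *foundation* of $b$ qubits, with each clause introducing at most one new qubit. This is a *transfer filtration of type $b$*, and its *radius* $r$ counts the rounds needed to introduce every qubit. Exactly
$$a=m-n+b$$
clauses introduce no qubit. Their main theorem reduces the case of $a=1$ and generic constraints to finding a root of one univariate polynomial.

This theorem and its extensions [AGR26, KRG25] concern instances in which every clause can be matched to a qubit of its own. Such a matching is called a *dimer covering*, or *system of distinct representatives* (SDR), and it guarantees a product solution [LLMSS10]. We ask:

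> *Can a parameterized algorithm handle arbitrary constraints, on hypergraphs where no solution is guaranteed?*

**Results and techniques.** Clauses have coefficients in a fixed number field $\mathbb K\subset\mathbb C$, such as $\mathbb Q(i)$. We write $L$ for the input length. No promise gap is assumed.

*1. Product solutions for every transfer type.* Our main result is the following.

**Theorem 1.** *There is a deterministic algorithm which, given a $k$-QSAT instance with a transfer filtration of type $n-m+a$ ($a\ge1$) and radius $r$, decides in time $k^{O(ar)}L^{O(1)}$ whether the instance has a product solution. If it does, the algorithm outputs a non-constant $Q\in\mathbb K[z]$ and vectors $v_1,\dots,v_n\in\mathbb K[z]^2$ such that $v_1(\zeta)\otimes\cdots\otimes v_n(\zeta)$ is a non-zero solution for every root $\zeta$ of $Q$.*

The reduction to one univariate polynomial therefore works for all transfer types and all constraints. The table omits factors polynomial in the input length and the number of output bits.

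| Work | Hypergraphs | Constraints | Time |
|---|---|---|---|
| [ABGS21] | $a=1$, $k$-uniform | generic | $2^{O(kb(r+b))}$ |
| [AGR26] | $a=1$, SDR | arbitrary | $k^{O(r)}$ |
| [AGR26] | $a\le k-1$, $k$-uniform | generic | $\mathrm{poly}(2^r,m^k)$ for fixed $k$ |
| [KRG25] | fixed $a$, SDR | generic | $\mathrm{poly}(2^r,m^a)$ for fixed $a,k$ |
| Theorem 1 | any $a$, no SDR needed | arbitrary | $k^{O(ar)}$ |

The transfer functions of [ABGS21] can vanish on non-generic constraints, so we do not use them. We attach to the instance a single algebraic curve, which has explicit points indexed by matchings. The curve passes through a solution whenever one exists, even if the system is overdetermined or has infinitely many solutions. The filtration is used to bound the degree of this curve.

*2. Limits of transfer filtrations.* Both the running time and the restriction to product states are necessary, under standard assumptions.

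**Theorem 2.** *(i) Under the Exponential Time Hypothesis (ETH), there is an $\varepsilon>0$ such that product satisfiability for $k=3$ cannot be decided in time $g(a)\,2^{\varepsilon ar}L^{O(1)}$, for any function $g$.*

*(ii) Deciding satisfiability by an arbitrary state is $\mathrm{QMA}_1$-hard for $k=5$, $b=1$, $a=2$ and $r=3$.*

*3. Quantum SAT with bounded treedepth.* By (ii), deciding frustration-freeness itself needs a different parameter. Treewidth fails, because Quantum SAT on a line of qudits is already $\mathrm{QMA}_1$-hard [N08]. We show that treedepth works.

**Theorem 3.** *Fix a local dimension $d$. There is a computable function $f$ such that the following hold for all instances of treedepth at most $t$.*

1. *Satisfiability can be decided with $f(t)(n+m)$ field operations.*
2. *Every unsatisfiable instance has an unsatisfiable subinstance on at most $f(t)$ qudits.*
3. *Every satisfiable instance has a solution that is a tensor product of states on at most $f(t)$ qudits each. Such a solution can be computed exactly in time $f(t)L^{O(1)}$.*

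**Corollary 4.** *Let $d\ge11$, and let $\mathbb K$ contain the entries of the gates defining $\mathrm{QMA}_1$. On a subgraph-closed class of interaction graphs, Quantum SAT is in P if the class has bounded treedepth, and is $\mathrm{QMA}_1$-hard otherwise.*

The main tool is an exact form of monogamy of entanglement (Lemma 12). If one system is jointly satisfiable with sufficiently many small neighbors, then the constraint with some neighbor has a product solution.

**Discussion.** For fixed $k$, Theorem 1 runs in polynomial time whenever $ar=O(\log n)$. For example, one may add any constant number of arbitrary clauses to the Crash hypergraphs of [ABGS21], although $k-1$ additions already rule out an SDR.

The hard instances in Theorem 2(i) have no SDR. This paper does not settle the unparameterized complexity of instances that have one.

Theorem 3 is incomparable with Theorem 1. Our bound on $f$ is of Ackermann type, so it classifies the problem without giving a practical algorithm.

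**Previous work.** The closest results are those in the table. Kremer, Rudolph and Gharibian [KRG25] also show how to find a filtration of minimum type and radius in time $O(m^{a+1}n)$. Bremner et al. [BJL+22] study a different parameter, the Hamming weight of the solution.

Lifting roots of a start system to power series is standard in symbolic computation [JMSW09, SS18]. So are univariate representations [Rou99] and taking limits to handle degenerate systems [C90, Roj99]. For one surplus equation, solvability is governed by the multihomogeneous resultant, computed in [JS07]. Our contributions to this method are the explicit curve, which handles any number of surplus equations deterministically, and its degree bound in terms of $a$ and $r$.

Theorem 3 parallels the fact that satisfiable 2-QSAT instances have solutions made of one- and two-qubit states [CCD+11]. Monogamy has been used to obtain approximate product states [BH13] and to test QSAT [MSV23]. Nullstellensatz certificates for entangled subspaces appear in [JLV22, DJL24], and the first step of Lemma 12 is an argument of that kind. The existence of bounded obstructions is suggested by Noetherianity up to symmetry [HS12]. Discarding linearly dependent polynomial constraints is a known sparsification technique [JP16].

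**Open questions.** Can $f$ in Theorem 3 be made elementary? Does the theorem extend to estimating the ground energy of frustrated Hamiltonians within inverse polynomial error?

**Organization.** Section 2 fixes notation. Sections 3, 4 and 5 prove Theorems 1, 2 and 3, respectively.

## 2 Preliminaries

**Notation.** Clause $j\in[m]$ is a non-zero functional $\langle\phi_j|$ on a set $E_j$ of qubits, where $1\le|E_j|\le k$ and $k\ge2$. It is given by its full coefficient vector. Constraints of higher rank are expressed by stacking clauses. A *solution* is a non-zero vector annihilated by every clause. On product states, clause $j$ is a multilinear form, so product solutions are the common zeros of $m$ forms on $(\mathbb P^1)^n$.

A *matching* pairs distinct clauses $j$ with distinct qubits $i\in E_j$. An SDR is a matching that covers every clause. We use the fact that any instance with an SDR has a product solution, whatever its coefficients [LLMSS10; AGR26, Theorem 1].

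**Definition 5 (Transfer filtration).** A *transfer filtration of type $b$* consists of a foundation $F\subseteq[n]$ of size $b$, a depth $\operatorname{dep}(v)\in\mathbb Z_{\ge0}$ for each qubit, and a clause $e_v$ containing $v$ for each $v\notin F$. We require that the qubits of depth $0$ are exactly those of $F$, and that every other qubit of $e_v$ has smaller depth than $v$. The clauses $e_v$ are *extending*, and the other $a=m-n+b$ clauses are *non-extending*. The *radius* is $r=\max\{1,\max_v\operatorname{dep}(v)\}$.

This is the layered form of the definition, as in [KRG25]. When clauses are listed by increasing depth, the radius defined in [ABGS21] is $r$ or $r+1$. Our comparisons refer to such listings, since it is the depth that bounds the degrees of their transfer functions.

**Algebraic geometry.** We use the following standard facts [Sha13, MS87].

- The image of a closed set under projection along a projective factor is closed.
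- For a dominant map $\Sigma\to R$ of irreducible varieties, every non-empty fiber has dimension at least $\dim\Sigma-\dim R$.
- If an irreducible affine variety is cut by $N$ equations, every component of the result has codimension at most $N$.
- (Multihomogeneous Bézout bound.) Consider $\sum_i n_i$ equations on $\prod_i\mathbb P^{n_i}$, where equation $j$ has degree $d_{ji}$ in factor $i$. The number of isolated solutions is at most the coefficient of $\prod_i h_i^{n_i}$ in $\prod_j\sum_i d_{ji}h_i$.

## 3 Product solutions for every transfer type

### 3.1 Matchings

Let $M_0$ be the matching that pairs each $v\notin F$ with $e_v$. Extend it by augmenting paths to a maximum matching $M$, and let $U$ be the set of qubits covered by $M$. Augmentation never uncovers a qubit, so $U$ contains every qubit outside $F$.

The first lemma is a Dulmage–Mendelsohn argument.

**Lemma 6 (Restriction Lemma).** *If the instance has a product solution, then it has one in which every qubit outside $U$ equals $|0\rangle$.*

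*Proof.* Let $O$ consist of the clauses unmatched by $M$ and all clauses reachable from them by alternating paths. Let $V_O$ be the set of qubits occurring in $O$. Since $M$ is maximum, every qubit of $V_O$ is matched, and its partner lies in $O$. Every clause outside $O$ is therefore matched into $U\setminus V_O$.

Keep the given solution on $V_O$, which satisfies $O$. Set the qubits outside $U$ to $|0\rangle$. The remaining clauses become forms on $U\setminus V_O$ with an SDR, so they have a common zero. ∎

Let $\mu$ be the number of matchings whose qubit set is exactly $U$. For $i\in U$, let $\mu_i$ be the number whose qubit set is exactly $U\setminus\{i\}$. Put $\Delta=\sum_{i\in U}\mu_i$.

**Lemma 7 (Counting Lemma).** *We have $\mu\le k^{a(r+2)}$ and $\mu_i\le k^{a(r+2)+r}$.*

*Proof.* Let $M'$ have qubit set $U$ or $U\setminus\{i\}$. Direct the edges of $M'\setminus M_0$ from clause to qubit, and those of $M_0\setminus M'$ from qubit to clause. All in-degrees and out-degrees are at most one. A step $v\to e_v\to v'$ lowers the depth, so there are no cycles. Thus $M'$ is determined by a family of disjoint directed paths.

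An extending clause with an outgoing edge also has an incoming one. So does a qubit with an outgoing edge, if $M'$ covers it. Every path therefore starts at a non-extending clause or at $i$.

From a qubit $v\notin F$, a path must continue to $e_v$. There it either stops or chooses one of at most $k-1$ qubits of smaller depth. By induction, there are at most $k^\rho$ continuations from a qubit of depth at most $\rho$. This gives at most $1+k^{r+1}\le k^{r+2}$ choices for each non-extending clause, and at most $k^r$ for $i$. ∎

### 3.2 The curve of an instance

Set the qubits outside $U$ to $|0\rangle$, relabel $U$ as $[u]$, and replace each $E_j$ by $E_j\cap U$. This leaves multilinear forms $f_1,\dots,f_m$ on $X=(\mathbb P^1)^u$, some of which may be zero. Let $\delta=m-u\ge0$.

Write $x_i=x_{i1}/x_{i0}\in\mathbb C\cup\{\infty\}$, and define
$$\gamma_j(x)=\prod_{i\in E_j}(x_{i1}-j\,x_{i0}).$$
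Let $p$ range over univariate polynomials of degree at most $\delta$, so that pairs $(s:p)$ with $s\in\mathbb C$ form a space $\mathbb P^{\delta+1}$. Define $Y\subseteq X\times\mathbb P^{\delta+1}$ by
$$s\,f_j(x)=p(j)\,\gamma_j(x),\qquad j=1,\dots,m. \tag{1}$$
The points of $Y$ above $(1:0)$ are exactly the common zeros of the $f_j$. We call the points of $Y$ with $s=0$ *start points*.

**Lemma 8 (Start Lemma).** *The start points are rational, and correspond bijectively to the $\mu$ matchings with qubit set $U$. At each of them, $p(0)\ne0$ and $Y$ is a smooth curve with local coordinate $\tau=s/p(0)$.*

*Proof.* Suppose $s=0$, so that $p\neq0$. Then $p(j)=0$ for at most $\delta$ clauses. Moreover, $\gamma_j(x)=0$ requires $x_i=j$ for some $i\in E_j$, which can happen for at most $u$ clauses. Since $m=u+\delta$, both bounds are attained, on complementary sets of clauses. Hence $i\mapsto x_i$ is a matching, and up to scale
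$$p(z)=\prod_{j\text{ unmatched}}(1-z/j).$$
Conversely, every matching with qubit set $U$ gives such a point.

Now work in the chart $p=1+p_1z+\dots+p_\delta z^\delta$. If clause $j$ is matched to $i$, the differential of $p(j)\gamma_j$ is a non-zero multiple of $dx_i$. If $j$ is unmatched, it is a non-zero multiple of $\sum_{l=1}^\delta j^l\,dp_l$. By the Vandermonde determinant, these $m$ differentials are independent. The implicit function theorem completes the proof. ∎

Let $\Gamma$ be the union of the irreducible components of $Y$ that contain a start point. It is a curve. The set $Y$ may have many other components of large dimension, but the next lemma lets us ignore them.

**Lemma 9 (Completeness Lemma).** *If $f_1,\dots,f_m$ have a common zero, then $\Gamma$ contains a point above $(1:0)$.*

*Proof.* Let $V$ be the vector space of all multilinear systems $g=(g_1,\dots,g_m)$ on the sets $E_j$, and let $N=\dim V$. The set
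$$\Sigma=\{(x,g)\in X\times V: g(x)=0\}$$
is a vector bundle over $X$. It is therefore irreducible, of dimension $u+N-m=N-\delta$. Its image $R\subseteq V$, the cone of solvable systems, is closed and irreducible. If $p$ comes from a start point, then the fiber of $\Sigma$ over $(p(j)\gamma_j)_j$ is finite and non-empty by Lemma 8. Hence $\dim R=N-\delta$.

Consider the linear map
$$\Lambda:\mathbb C^{\delta+2}\to V,\qquad \Lambda(s,p)=\bigl(sf_j-p(j)\gamma_j\bigr)_j.$$
The cone $\Lambda^{-1}(R)$ is isomorphic to the subset of $\mathbb C^{\delta+2}\times R$ cut out by the $N$ equations $\Lambda(s,p)=g$. Each of its components thus has dimension at least $(\delta+2)+(N-\delta)-N=2$. Its projectivization is $\pi(Y)$, where $\pi:Y\to\mathbb P^{\delta+1}$ is the projection.

By hypothesis, $(1:0)\in\pi(Y)$. So $(1:0)$ lies on an irreducible closed set $B\subseteq\pi(Y)$ of positive dimension, and $B$ meets the hyperplane $s=0$. Some irreducible component $Y'$ of $\pi^{-1}(B)$ maps onto $B$. Then $Y'$ has positive dimension and contains a start point. Since $Y$ is a smooth curve there, $Y'$ is a component of $\Gamma$. Its image contains $(1:0)$. ∎

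**Example.** Take one qubit and the clauses $x=\alpha$ and $x=\beta$, with $\alpha,\beta\notin\{1,2\}$. Then $\Gamma$ is parameterized by
$$(s:p(1):p(2))=\bigl((x-1)(x-2):(x-\alpha)(x-2):(x-\beta)(x-1)\bigr).$$
The start points are $x=1$ and $x=2$. The curve reaches $p=0$ exactly when $\alpha=\beta$.

Let $\widetilde\Gamma$ be the normalization of $\Gamma$, a disjoint union of smooth projective curves. By the degree of a map $\widetilde\Gamma\to\mathbb P^1$ we mean the sum of its degrees on the components.

**Lemma 10 (Degree Lemma).** *The map $\tau$ is non-constant on every component of $\widetilde\Gamma$ and has degree $\mu$. The map $x_i$ has degree at most $\mu_i$.*

*Proof.* By Lemma 8, $s$ and $p(0)$ have no common zero on $Y$. The zeros of $\tau$ are the $\mu$ start points, and they are simple. Every component contains one, which proves the first claim.

For all but finitely many $c$, the fiber $x_i=c$ consists of $\deg x_i$ distinct points of $\Gamma$, each lying on only one component of $Y$. These are isolated solutions of (1), with $x_i=c$ substituted, on $(\mathbb P^1)^{u-1}\times\mathbb P^{\delta+1}$. Their number is at most the coefficient of $h_0^{\delta+1}\prod_{l\in[u]\setminus\{i\}}h_l$ in
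$$\prod_{j=1}^m\Bigl(h_0+\sum_{l\in E_j\setminus\{i\}}h_l\Bigr),$$
and this coefficient is $\mu_i$. ∎

### 3.3 The algorithm and its runtime

Points above $(1:0)$ have $\tau=\infty$. We recover that fiber from power series at $\tau=0$.

For integers $c>m$ and $e\geq 1$, put $y_i=1/(x_i-c)$ and $\lambda=\sum_i e^{i-1}y_i$. These functions are regular at the start points. Let $q_1,\dots,q_\mu$ be the points of $\widetilde\Gamma$ above a value of $\tau$, listed with multiplicity, and define
$$P(z)=\prod_{\nu}\bigl(z-\lambda(q_\nu)\bigr),\qquad W_i(z)=\sum_\nu y_i(q_\nu)\prod_{\nu'\ne\nu}\bigl(z-\lambda(q_{\nu'})\bigr). \tag{2}$$

**Lemma 11.** *Every coefficient of $P$ and of each $W_i$ is a rational function of $\tau$ of degree at most $\Delta$.*

*Proof.* The coefficients are symmetric in the $q_\nu$, hence rational in $\tau$. For $q\in\widetilde\Gamma$, let $o_q$ be the sum of the pole orders of $y_1,\dots,y_u$ at $q$, and let $\kappa_q$ be the ramification index of $\tau$ at $q$.

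Fix $\tau_0\in\mathbb P^1$ with local parameter $\sigma$, and a point $q$ above it. On each of the $\kappa_q$ sheets near $q$, every $y_i$ is $O(|\sigma|^{-o_q/\kappa_q})$. Each term of a coefficient takes at most one factor from each sheet. Its pole order at $\tau_0$ is therefore at most the sum of $o_q$ over the points above $\tau_0$. By Lemma 10, the total number of poles is at most $\sum_i\deg x_i\le\Delta$. ∎

Such a function is determined by its Taylor coefficients up to order $2\Delta$. Padé approximation recovers it by solving a linear system.

> **Algorithm A.**
> 1. Compute $U$, and set $v_i=(1,0)$ for $i\notin U$.
> 2. List the start points. At each one, solve (1) in powers of $\tau$ up to order $2\Delta$.
> 3. For each $c\in\{m+1,\dots,m+u\mu+1\}$ and $e\in\{1,\dots,u\mu^2\}$:
>    - (a) Recover the coefficients of (2) as rational functions. If one has a pole at $\tau=\infty$, go to the next pair. Otherwise evaluate them there.
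>    - (b) Let $G=\gcd(P,P')$ and $w_0=P'/G$. For $i\in U$, let $w_i$ be the quotient of $W_i$ by $G$, and set $v_i=(w_i,\;cw_i+w_0)$.
>    - (c) Let $Q=\gcd\bigl(P,f_1(v),\dots,f_m(v)\bigr)$. If $Q$ is non-constant, output $Q$ and $v$, and stop.
> 4. Reject.

*Proof of Theorem 1.*

**Soundness.** In characteristic zero, $w_0$ has no root in common with $P$. At a root $\zeta$ of $Q$, every $v_i(\zeta)$ is therefore non-zero, and every clause vanishes.

**Completeness.** Suppose a product solution exists. By Lemmas 6 and 9, some $q^*\in\widetilde\Gamma$ above $\tau=\infty$ gives a common zero of the $f_j$.

The coordinates $x_i$ take at most $u\mu$ values on this fiber, so some $c$ in Step 3 avoids them all. For that $c$, every $y_i$ is finite on the fiber, and (2) holds at $\tau=\infty$ by continuity. Two distinct vectors $y$ have the same $\lambda$ for at most $u-1$ values of $e$. Hence some $e$ in Step 3 separates all distinct vectors $y$ on the fiber.

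For this pair, let $\zeta=\lambda(q^*)$, and write $P=(z-\zeta)^\kappa P_1$ with $P_1(\zeta)\ne0$. Modulo $(z-\zeta)^\kappa$,
$$P'\equiv\kappa(z-\zeta)^{\kappa-1}P_1,\qquad W_i\equiv y_i(q^*)\,\kappa(z-\zeta)^{\kappa-1}P_1.$$
The same calculation at the other roots shows that $G$ divides $W_i$. Thus $w_i(\zeta)/w_0(\zeta)=y_i(q^*)$, so $v_i(\zeta)$ represents the point $x_i(q^*)\in\mathbb P^1$. Therefore $Q(\zeta)=0$, and the algorithm does not reject.

**Runtime.** The matchings counted by $\mu$ and $\mu_i$ can be listed in polynomial time each, by backtracking with a matching test at every node. Each new Taylor coefficient in Step 2 solves a linear system whose matrix is the Jacobian from Lemma 8. Step 3 consists of polynomial arithmetic, linear algebra and gcds of size $\mathrm{poly}(L,\mu,\Delta)$.

It remains to bound the bit lengths of the Taylor coefficients. Move a start point to the origin and clear denominators. Then (1) reads
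$$J\xi=\tau A(\xi)+B(\xi).$$
Here $J$ is an invertible integer matrix, $A$ and $B$ have algebraic integer coefficients, and $B$ has no terms of degree below two. All of these have bit length $\mathrm{poly}(L)$. With $D=\det J$, $\xi=D\xi'$ and $\tau=D^2\tau'$, we obtain
$$\xi'=\operatorname{adj}(J)\bigl(\tau'A(D\xi')+D^{-2}B(D\xi')\bigr).$$
The Taylor coefficients of $\xi'$ are therefore algebraic integers. Under every embedding of $\mathbb K$, the right side is a contraction of a small ball whenever $|\tau'|\le2^{-\mathrm{poly}(L)}$. Cauchy's estimate bounds the $l$-th coefficient by $2^{l\cdot\mathrm{poly}(L)}$.

The algorithm thus takes $\mathrm{poly}(L,\mu,\Delta)$ bit operations. By Lemma 7, this is $k^{O(ar)}L^{O(1)}$. ∎

## 4 Limits of transfer filtrations

The first reduction uses arithmetic gadgets in the style of [G19, AGR26], together with a splitting argument as in [PW10].

*Proof of Theorem 2(i).* Under ETH, there is an $\eta>0$ such that Subset Sum on $N$ integers cannot be solved in time $2^{\eta N}$ times a polynomial. This follows from sparsification [IPZ01] and the textbook reduction from 3-SAT.

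Consider the following three clauses, each of which introduces a qubit $z$:
$$z_1x_0=z_0(x_1-\sigma x_0),\qquad z_1x_0y_0=z_0x_1y_1,\qquad z_1x_0y_0=z_0(x_1y_0+x_0y_1).$$
On finite inputs they force $z=x-\sigma$, $z=xy$ and $z=x+y$, respectively. The first two force $z=\infty$ when all of their inputs are $\infty$.

Fix an integer $q$. Split the $N$ integers into $q$ groups of size $h=\lceil N/q\rceil$, padding with zeros. For group $i$, take a foundation qubit $x^{(i)}$, and form $x^{(i)}-\sigma$ for each of the group's $2^h$ subset sums $\sigma$. Multiply these along a balanced binary tree, and require the product to be $0$ by a $1$-local clause. This forces $x^{(i)}$ to be finite and equal to one of the subset sums. Finally, add up the $x^{(i)}$, and require the total to equal the target by one more $1$-local clause.

A product solution exists exactly when the Subset Sum instance is solvable. The construction has $a=q+1$ and $r\le h+q$, and $L$ is $2^h$ times a polynomial. An algorithm running in time $g(a)2^{\varepsilon ar}L^C$ would therefore solve Subset Sum in time $2^{(2\varepsilon+C/q)N}$ times a polynomial. Taking $\varepsilon=\eta/4$ and $q>2C/\eta$ gives a contradiction. ∎

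*Proof of Theorem 2(ii).* We reduce from 3-QSAT [GN13]. The foundation is one new qubit $v$. We add four kinds of clauses.

- The clauses $\langle00|$, $\langle11|$ and $\langle01|+\langle10|$ act on $v$ and a new qubit $v'$. One introduces $v'$, and the other two are non-extending.
- The clause $\langle1|_o$ introduces a new qubit $o$.
- The clause $\langle1|_o\langle0|_w$ introduces each original qubit $w$.
- Each original clause $\langle\phi|$ is replaced by $\langle\phi|\otimes(\langle00|+\langle11|)_{v,z}$, which introduces a fresh qubit $z$.

The parameters are as claimed. The first three kinds of clauses hold exactly on states of the form $(|01\rangle-|10\rangle)_{vv'}\otimes|0\rangle_o\otimes\Phi$. On such a state, applying $\langle00|+\langle11|$ to $v,z$ moves the content of $z$ to $v'$ by an invertible map. The replaced clause therefore holds exactly when $\langle\phi|$ annihilates $\Phi$. Hence the two instances are equisatisfiable. ∎

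## 5 Quantum SAT with bounded treedepth

### 5.1 Tree instances

The *interaction graph* joins two qudits if they share a clause. Its *treedepth* is the least height of a rooted forest on the qudits in which every edge joins an ancestor to a descendant. Height counts the nodes on a longest root path.

In a graph of treedepth $t$, every path has fewer than $2^t$ vertices. Depth-first search therefore finds a suitable forest of height below $2^t$ [NO12]. Treating components separately, we may assume that we are given one rooted tree, whose height we again call $t$.

Write $\mathcal H(S)$ for the state space of a set $S$ of qudits. Let $P_v$ be the set of ancestors of $v$, and $T_v$ the set of its descendants, both including $v$. Assign each clause to its lowest qudit. The clauses assigned to $v$ can be combined into one square matrix $A_v$ on $\mathcal H(P_v)$ with the same kernel.

A *trunk* is a non-empty set of nodes closed under taking ancestors. A trunk $S$ is *satisfiable* if some non-zero vector of $\mathcal H(S)$ is killed by all $A_v$ with $v\in S$. Equivalently, all maximal minors of the matrix obtained by stacking the operators $A_v\otimes I$ vanish. Satisfiability passes to smaller trunks, by contracting a solution with a suitable functional on the discarded qudits.

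We use one selection procedure three times. Let $(V_i)$ be a finite family of subspaces of a $\Delta$-dimensional space. Its *greedy blocks* $G_1,G_2,\dots$ are defined in turn: $G_j$ is a minimal set of unused indices whose subspaces have the same sum as all unused subspaces. The blocks are disjoint and have size at most $\Delta$. If $i\notin G_1\cup\dots\cup G_N$, then $V_i$ lies in the span of each of these $N$ blocks.

### 5.2 Exact monogamy

**Lemma 12 (Monogamy Lemma).** *There is a computable non-decreasing function $N(D,q)$ with the following property. Let $\dim C\le D$. For $j\le N(D,q)$, let $\dim H_j\le q$, and let $K_j\subseteq C\otimes H_j$ be a subspace. Suppose a non-zero vector of $C\otimes\bigotimes_jH_j$ lies in $K_j\otimes\bigotimes_{l\ne j}H_l$ for every $j$. Then some $K_j$ contains a non-zero product vector.*

*Proof.* By embedding into larger spaces, assume that $C=\mathbb C^D$ and that every $H_j$ is $H=\mathbb C^q$. Put $M=q^2D$.

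*Step 1: identical constraints.* We show that if $M$ copies of one constraint $K$ are jointly satisfiable, then $K$ contains a product vector.

The solutions form a non-zero $S_M$-submodule of $C\otimes H^{\otimes M}$. The ambient module is a direct sum of permutation modules, induced from subgroups $S_{\ell_1}\times\dots\times S_{\ell_q}$ with $\sum_i\ell_i=M$. By Frobenius reciprocity, some non-zero solution is fixed by such a subgroup. The largest part $\ell$ is at least $qD$. Contracting the other copies of $H$ gives a non-zero $\Phi\in C\otimes\operatorname{Sym}^\ell H$ that satisfies $K$ on each remaining copy.

Write $K=\ker A$, and define $A(x)$ by $A(x)\xi=A(\xi\otimes x)$. This matrix has $D$ columns, and its entries are linear in $x\in H$. View $\Phi$ as a functional on $D$-tuples of forms of degree $\ell$ in $x$. It annihilates each row of $A(x)$ multiplied by any form of degree $\ell-1$.

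Suppose $K$ contains no product vector. Then the $D\times D$ minors of $A(x)$ have no common zero other than $x=0$. Hence $q$ generic linear combinations of them form a regular sequence, whose ideal contains every form of degree above $q(D-1)$. This includes degree $\ell$. By Cramer's rule, a minor times any standard basis vector is a polynomial combination of the rows of $A(x)$. So $\Phi$ annihilates every tuple, which is a contradiction.

*Step 2: distinct constraints.* Write $K_j=\ker A_j$ with $A_j$ square. Let $\nu(A)$ be the vector of all monomials of degree at most $Dq^M$ in the entries of $A$, and let $\Delta_0$ be its length. Joint satisfiability of $M$ constraints is equivalent to the vanishing of certain minors of order $Dq^M$. Each of these minors is a multilinear function of the $M$ vectors $\nu(A)$.

Set $N(D,q)=M\Delta_0+1$. Take $M$ greedy blocks of the lines spanned by the $\nu(A_j)$, and let $j$ be an index left over. Evaluate a minor at $(A_j,\dots,A_j)$, expanding its $l$-th argument in the $l$-th block. The result is a linear combination of values at tuples with distinct indices. These all vanish by hypothesis. So $M$ copies of $K_j$ are jointly satisfiable, and Step 1 applies. ∎

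### 5.3 Bounded clusters

**Lemma 13 (Cluster Lemma).** *There is a computable $h(t)$ with the following property. If every trunk with at most $h(t)$ nodes in an instance of height at most $t$ is satisfiable, then the instance has a solution that is a product of states on at most $h(t)$ qudits each.*

*Proof.* We induct on $t$, with $h(1)=1$. Let $h'=h(t-1)$.

**Qualifiers.** Let $w$ have parent $v$, and let $Z$ be a square matrix on $\mathcal H(P_v)$. The *residual instance* $T_w[Z]$ asks for a non-zero $\Phi\in\mathcal H(T_w)$ such that
$$A_z(\xi\otimes\Phi)=0\quad\text{for all }z\in T_w\text{ and all columns }\xi\text{ of }Z.$$
It is a tree instance of height at most $t-1$, and it depends only on the column span of $Z$.

For each trunk of $T_w[Z]$ with at most $h'$ nodes, take the maximal minors of its stacked linear conditions. These are polynomials in $Z$ of degree at most $d^{h'}$. By analogy with [ABGS21], we call them the *qualifiers* of $w$. Let $\mathcal Q_w$ be their span. For fixed $v$, all these spans lie in one space of dimension at most
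$$\Delta_t=\binom{d^{2t}+d^{h'}}{d^{h'}}.$$
By induction, $T_w[Z]$ is satisfiable exactly when $\mathcal Q_w$ vanishes at $Z$. In that case it has a solution with clusters of size at most $h'$.

For a trunk $S$ and $v\in S$, let $\mathcal Q(v,S)$ be the sum of $\mathcal Q_w$ over the children $w$ of $v$ outside $S$. Put $N_s=N(d^s,d^{s\Delta_th'})$. Call $S$ *stable* if every $v\in S$ has $N_{|S|}$ pairwise disjoint sets of children outside $S$, each of whose qualifiers span $\mathcal Q(v,S)$. Empty sets are allowed when this space is zero.

**A stable trunk of bounded size exists.** Start with the root alone. If stability fails at $v$, take greedy blocks $G_1,\dots,G_N$ of the spaces $\mathcal Q_w$ of its outside children, where $N=N_{|S|}$. The span of $G_N$ is a proper subspace of $\mathcal Q(v,S)$, since otherwise every block would span it. Add the nodes of $G_1,\dots,G_{N-1}$ to $S$, and repeat.

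This step replaces $\mathcal Q(v,S)$ by the span of $G_N$. Each node is therefore processed at most $\Delta_t$ times. The step adds only children of $v$, and raises the size from $s$ to at most $g(s)=s+\Delta_tN_s$.

Give the root level $1$. We define $F_l(s)$ to bound the size reached from size at most $s$ by any run of steps at levels at least $l$. Nodes at level $t$ have no children, so $F_t(s)=s$. A run at levels at least $l$ adds no node at level $l$, so it contains at most $s\Delta_t$ steps at that level. We may thus take
$$F_l(s)=(F_{l+1}\circ g)^{\circ(s\Delta_t+1)}(s).$$
The process ends at a stable trunk $S$ of size $s\le s^*=F_1(1)$. Define
$$h(t)=s^*+N_{s^*}s^*\Delta_th'.$$

**Decoupling the stable trunk.** For each $v\in S$ and $j\le N_s$, choose qualifiers from the $j$-th set of children that form a basis of $\mathcal Q(v,S)$. Each chosen qualifier comes from a trunk of some $T_w$ with at most $h'$ nodes. For fixed $j$, let $B_j$ be the union of these trunks over all $v$.

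The sets $B_j$ are pairwise disjoint, have size at most $s\Delta_th'$, and make each $S\cup B_j$ a trunk. The trunk $S\cup\bigcup_jB_j$ has at most $h(t)$ nodes, so it is satisfiable. Apply Lemma 12 with $C=\mathcal H(S)$, with $H_j=\mathcal H(B_j)$, and with $K_j$ the solution space of $S\cup B_j$. For some $j$, this gives a solution $\psi\otimes\varphi$ of $S\cup B_j$.

For $v\in S$, view $\psi$ as a matrix whose columns lie in $\mathcal H(P_v)$. Let $Z_v$ be a square matrix with the same column span. If $w\notin S$ is a child of $v$ and $z\in T_w$, then $A_z$ meets $S$ only in $P_v$. Hence, for any state $\chi$ on qudits outside $S$ that include $P_z\setminus P_v$,
$$A_z(\psi\otimes\chi)=0\iff A_z(\xi\otimes\chi)=0\text{ for every column }\xi\text{ of }Z_v. \tag{3}$$

Taking $\chi=\varphi$ shows that the trunks chosen for $B_j$ are satisfiable in their residual instances. So the chosen basis vanishes at $Z_v$, and hence all of $\mathcal Q(v,S)$ does. It follows that *every* subtree $T_w$ hanging from $S$ has a clustered solution $\Phi_w$ of $T_w[Z_v]$. By (3), the state $\psi\otimes\bigotimes_w\Phi_w$ solves the whole instance. ∎

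### 5.4 The algorithm and the dichotomy

Checking every small trunk would take time $n^{h(t)}$. We now replace them all by one trunk of bounded size.

Put $h=h(t)$, and let $\nu(A)$ now list the monomials of degree at most $d^h$. A *shape* is a rooted tree $\theta$ with at most $h$ nodes. An *embedding* $\iota:\theta\to T_w$ is an injection that preserves the root and the parent relation. Define
$$\nu(\iota)=\bigotimes_{z\in\theta}\nu(A_{\iota(z)}),\qquad \mathcal E_w=\bigoplus_\theta\operatorname{span}\{\nu(\iota)\mid\iota:\theta\to T_w\}.$$
For nodes at the same level, the spaces $\mathcal E_w$ lie in a common space whose dimension is bounded in terms of $t$.

**Lemma 14 (Kernel Lemma).** *With $O_t(n)$ field operations, one can find for every $w$ a trunk $S_w$ of $T_w$, of size $O_t(1)$, such that the embeddings into $S_w$ already span $\mathcal E_w$. The implied constants are computable.*

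*Proof.* Work upward from the leaves. At $w$, take $h$ greedy blocks of the spaces $\mathcal E_{w'}$ of its children, and call the children in these blocks *selected*. Let $S_w$ consist of $w$ and the sets $S_{w'}$ of the selected children.

An embedding $\iota$ uses fewer than $h$ children of $w$, so some block contains none of them. Suppose $\iota$ uses an unselected child. The factor of $\nu(\iota)$ coming from that branch is a linear combination of vectors of embeddings of the same branch, rooted at children in the untouched block. Substituting writes $\nu(\iota)$ in terms of embeddings with one fewer unselected child. Repeat until none is left, and then apply induction to each branch.

The size bound follows by induction on height. The space $\mathcal E_w$ is computed from $S_w$ alone, and the greedy selection costs $O_t(1)$ operations per child. ∎

*Proof of Theorem 3.* Part 2 and the existence claim in part 3 follow from Lemma 13.

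For part 1, test the trunk $S_{\mathrm{root}}$ by Gaussian elimination. If it is unsatisfiable, so is the instance. Suppose it is satisfiable. Each maximal minor of a trunk $\iota(\theta)$ is a linear function of $\nu(\iota)$, with coefficients independent of $\iota$. This function vanishes on embeddings into $S_{\mathrm{root}}$, and hence on all embeddings by Lemma 14. Every trunk with at most $h$ nodes is therefore satisfiable, and Lemma 13 applies.

It remains to compute a solution. Each qualifier is also linear in $\nu(\iota)$, with coefficients that are polynomials in $Z$. So $\mathcal Q_w$ can be computed from $S_w$. Construct the stable trunk $S$ as in Lemma 13. Then find a non-zero $\psi\in\mathcal H(S)$ such that, for each $v\in S$:

- $A_v\psi=0$;
- $\mathcal Q(v,S)$ vanishes at every square matrix formed from columns of $\psi$ in $\mathcal H(P_v)$, with repetition allowed.

The state $\psi$ from Lemma 13 meets these conditions, because shrinking the column span only relaxes a residual instance. Conversely, one of these square matrices has the full column span. Any such $\psi$ therefore makes all residual instances satisfiable.

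After choosing bases of the spaces $\mathcal Q(v,S)$, this is a polynomial system whose size and degree are bounded in terms of $t$. Elimination finds a solution over a field extension of bounded degree. Recurse on each residual instance over that extension. The recursion has depth at most $t$, and each level multiplies field degrees and bit lengths by a factor depending only on $t$. The total time is $f(t)L^{O(1)}$. ∎

*Proof of Corollary 4.* The bounded case is Theorem 3. If treedepth is unbounded, then the depth-first search trees of graphs in the class have unbounded height. Being closed under subgraphs, the class then contains every path. Quantum 2-SAT on a path of $11$-dimensional qudits is $\mathrm{QMA}_1$-hard [N08, Section 4.3.2]. For $d>11$, the extra levels are forbidden by $1$-local clauses. ∎
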